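\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\cal A}}
\newcommand{\HH}{{\cal H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Flow towards diagonalization for interacting quantum spin chains:\\
exact closure and exponential locality of the Toda flow at all flow times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous unitary flows generate couplings of every range when they are applied to a many-body Hamiltonian, and must be truncated. For the random XXZ chain, Monthus obtained a Toda-like flow that closes after the terms with four ladder operators are dropped. We study the exact Toda flow of the same chain, and write it as a hierarchy of differential equations that is exactly closed at each range $r$. We prove that, at every finite flow time, the terms of range $r$ are exponentially small in $r$, uniformly in the size of the chain and in the disorder realization. The bound holds in the normalized Hilbert--Schmidt norm for the whole Hamiltonian, and in the operator norm for its diagonal part. No small parameter is needed. It follows that the flow has a thermodynamic limit at all times, and that its truncations reproduce the many-body spectrum with a root-mean-square error exponentially small in $r$. For these interacting chains, this answers Hastings' question of whether a modification of the double-bracket flow can be local.
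\end{abstract}

\maketitle

\section{Introduction}

The study of Many-Body Localization requires information on all the eigenstates of a disordered interacting chain. One way to obtain it is to rotate the Hamiltonian continuously towards a diagonal form, as in the flows of Wegner \cite{wegner} and of G{\l}azek and Wilson \cite{wilson}, in the double-bracket flow \cite{brockett}, or in the Toda flow \cite{symes,deift,mielke}. Monthus \cite{monthus} adapted the Toda flow to the random XXZ chain. Her equations are exact for free fermions. With interactions, they close only after some generated terms are dropped, they involve a number of couplings exponential in the size $N$, and their error is not estimated. Since then, flows have become a practical numerical tool for disordered chains, through matrix \cite{pekker}, operator \cite{thomson} and tensor-network \cite{liu} implementations.

Truncating a flow in range presupposes that the running Hamiltonian stays local, and little has been proved about this. Drescher, Fischer and Uhrig \cite{drescher} bounded the truncation error by an integral of the discarded terms, which has to be evaluated along the computed flow. Locality bounds are known for the classical Toda lattice \cite{teschl}, which describes the free-fermion case, and for factorizations of matrices with off-diagonal decay \cite{krishtal}. The closest work is that of Hastings \cite{hastings}, who proved a Lieb--Robinson bound for the double-bracket flow of free fermions. For interacting spins, he conjectured that this flow can fail to have an infinite-volume limit at every nonzero flow time, and he asked whether some modification of it has locality properties. The discrete multiscale constructions of Refs.~\cite{imbrie,lla} address a different question. They reach a complete diagonalization, but require strong disorder and a hypothesis on level statistics.

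The aim of the present paper is to show that the exact Toda flow of the interacting XXZ chain is exponentially local at every finite flow time, for arbitrary bounded couplings. This replaces the approximate closure of Ref.~\cite{monthus} by closed systems of $O(N4^r)$ equations with an error exponentially small in $r$. To our knowledge, no such result was available for a diagonalizing flow of an interacting system. The flow time is arbitrary but fixed, and we make no claim on the existence of a localized phase.

Section \ref{sec_toda} recalls the approximate and the exact Toda flows. Section \ref{sec_hierarchy} gives the closed hierarchy and states the two main bounds. Section \ref{sec_qr} establishes a loss of memory in the QR decomposition of $e^{lH}$. It is used to control the spreading of operators towards the left in Section \ref{sec_left} and towards the right in Section \ref{sec_right}. Section \ref{sec_locality} derives the main bounds and their consequences, and Section \ref{sec_conclusion} concludes.

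\section{Toda flows for the random XXZ chain}
\label{sec_toda}

\subsection{Model and norms}

The open XXZ chain with random couplings and random fields is
\begin{equation}
H=\sum_{i=1}^N h_i\sigma_i^z+\sum_{i=1}^{N-1}V_i,
\qquad
V_i=J_i^{zz}\sigma_i^z\sigma_{i+1}^z+J_i(t_i+t_i^\dagger),
\qquad
t_i=\sigma_i^+\sigma_{i+1}^- .
\label{xxz}
\end{equation}
Our only assumption is that $|h_i|\le J$ and $\|V_i\|\le J$ for some $J$, where $\|\cdot\|$ is the operator norm. We also use the normalized Hilbert--Schmidt norm
\begin{equation}
\|X\|_2^2=2^{-N}\,{\rm Tr}(X^\dagger X).
\end{equation}
It is the sum of the squared couplings of $X$ in the Pauli basis, so that $\|H\|_2^2$ is the invariant $I_2$ of Ref.~\cite{monthus}. One has $\|AXB\|_2\le\|A\|\,\|X\|_2\,\|B\|$. An operator $X$ acting on $n$ sites satisfies
\begin{equation}
\|X\|_2\le\|X\|\le 2^{n/2}\|X\|_2 .
\label{compare}
\end{equation}

\subsection{Approximate closed flow}

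The Ansatz and the generator of Ref.~\cite{monthus} are
\begin{equation}
H(l)=D+T+T^\dagger,\qquad \eta=T-T^\dagger,\qquad T=\sum_i{\cal J}_i\,t_i,
\label{ansatz}
\end{equation}
where $D$ is diagonal and ${\cal J}_i$ is a function of the $\sigma^z_k$ with $k\ne i,i+1$. The terms with four ladder operators are dropped from $dH/dl=[\eta,H]$. These terms appear at second order in $l$. Indeed, at $l=0$,
\begin{equation}
\dot T=2\sum_i J_i\left(h_{i+1}-h_i+J^{zz}_{i+1}\sigma^z_{i+2}-J^{zz}_{i-1}\sigma^z_{i-1}\right)t_i ,
\end{equation}
and the part of $\ddot H$ with four ladder operators comes from $2[\dot T,T^\dagger]+2[T,\dot T^\dagger]$. Its contribution to $H(l)$ is
\begin{equation}
-8\,l^2\sum_i J_iJ^{zz}_{i+1}J_{i+2}\left(t_it_{i+2}^\dagger+t_i^\dagger t_{i+2}\right).
\label{dropped}
\end{equation}

\subsection{Exact flow in the lexicographic basis}

Let us order the $2^N$ configurations $\sigma$ of the $\sigma^z_i$ lexicographically, with site $1$ as the most significant digit and $\up$ before $\dn$. Denote by $X_{up}$ and $X_{low}$ the strictly upper and strictly lower triangular parts of a matrix $X$. The Toda flow is
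\begin{equation}
\frac{dH(l)}{dl}=[\eta(H(l)),H(l)],\qquad \eta(X)=X_{up}-X_{low}.
\label{flow}
\end{equation}
This is the standard generator of Refs.~\cite{symes,deift,mielke}. Its tensor-network form in this basis is given in Ref.~\cite{liu}. It is obtained from the double-bracket generator $(v_n-v_k)H_{nk}$, with decreasing $v_n$, by keeping only the sign of $v_n-v_k$.

The map $\eta$ multiplies a product of operators $\sigma^z,\sigma^\pm$ on distinct sites by $+1$ if its leftmost ladder operator is $\sigma^+$, by $-1$ if it is $\sigma^-$, and by $0$ if there is none. So $\eta$ never enlarges a support, and it reduces to $T-T^\dagger$ on the Ansatz of Eq.~\ref{ansatz}. For $J_i^{zz}=0$ nothing is dropped in Ref.~\cite{monthus}, and both flows reduce to the Toda equations
\begin{equation}
\dot h_i=J_i^2-J_{i-1}^2,\qquad \dot J_i=2J_i(h_{i+1}-h_i).
\label{todaxx}
\end{equation}

We recall why Eq.~\ref{flow} diagonalizes any finite chain. It gives $\frac{d}{dl}\sum_{n\le m}H_{nn}=2\sum_{n\le m<k}H_{nk}^2$. These partial traces are bounded and non-decreasing, so they converge. Each off-diagonal element is then square integrable with a bounded derivative, and tends to zero.

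\subsection{Solution via the QR decomposition}

A real invertible matrix has a unique decomposition $G=QR$, with $Q$ orthogonal and $R$ upper triangular with positive diagonal. If $G$ depends on a parameter and $\dot G=ZG$, then $Q^\dagger ZQ=Q^\dagger\dot Q+\dot RR^{-1}$. The first term on the right is antisymmetric and the second is upper triangular, so that
\begin{equation}
\dot Q=Q\,\Theta(Q^\dagger ZQ),\qquad \Theta(X)\equiv X_{low}-(X_{low})^\dagger .
\end{equation}
For any fixed operator $O$, this yields
\begin{equation}
\dot Y=[Y,\Theta(Q^\dagger ZQ)],\qquad Y=Q^\dagger OQ .
\label{deriY}
\end{equation}
The choice $Z=O=H$ gives the known solution \cite{symes,deift} of Eq.~\ref{flow},
\begin{equation}
H(l)=Q^\dagger HQ,\qquad e^{lH}=QR .
\label{solution}
\end{equation}
From now on $Q$ denotes this matrix. Uniqueness has two consequences. First, $Q$ conserves the number of down spins, because $e^{lH}$ does and this number is diagonal. Second, if $V_m=0$, then $Q=Q_{\le m}\otimes Q_{>m}$ is the product of the matrices of the two subchains. Indeed, a tensor product of upper triangular matrices is upper triangular in the lexicographic order.

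\section{Closed hierarchy of flow equations}
\label{sec_hierarchy}

\subsection{Flow equations for the cluster terms}

For an interval $I=[a,b]$ of $|I|$ sites, let $H_I(l)$ be the Toda flow of the fields and bonds contained in $I$, with $H_\emptyset=0$. Define
\begin{equation}
\Phi_{[a,b]}=H_{[a,b]}-H_{[a+1,b]}-H_{[a,b-1]}+H_{[a+1,b-1]},
\qquad\text{so that}\qquad
H_I(l)=\sum_{I'\subset I}\Phi_{I'}(l).
\label{cluster}
\end{equation}
This is the linked-cluster decomposition, which Yang and Schmidt \cite{gcut} combined with continuous unitary transformations. Let us insert it in Eq.~\ref{flow}. The map $\eta$ is linear and preserves supports, and operators on disjoint intervals commute. An induction on $|I|$ therefore gives
\begin{equation}
\frac{d\Phi_I}{dl}=\sum_{I_1\cup I_2=I,\ I_1\cap I_2\ne\emptyset}[\eta(\Phi_{I_1}),\Phi_{I_2}] .
\label{hierarchy}
\end{equation}
The only nonzero initial values are $\Phi_{\{i\}}=h_i\sigma_i^z$ and $\Phi_{[i,i+1]}=V_i$.

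Long intervals never feed back on short ones. The equations with $|I|\le r$ thus form an exactly closed system of fewer than $2N4^r$ real couplings. Its solution cannot diverge, since Eq.~\ref{cluster} implies $\|\Phi_I\|\le 8J|I|$. What has to be proved is that the long intervals are negligible.

\subsection{Statement of the locality bounds}

{\it For every $l_0<\infty$ there are constants $C<\infty$ and $\gamma>0$, depending only on $Jl_0$, such that the following holds for every chain of the form of Eq.~\ref{xxz}, every interval $I$ and every $0\le l\le l_0$.

(A) The cluster terms decay exponentially:
\begin{equation}
\|\Phi_I(l)\|_2\le CJ\,e^{-\gamma|I|}.
\label{boundA}
\end{equation}

(B) If two configurations $\sigma,\sigma'$ agree on $g$ consecutive sites of $I$, then
\begin{equation}
\left|\bra{\sigma'}\Phi_I(l)\ket{\sigma}\right|\le CJ\,|I|\,e^{-\gamma g}.
\label{boundB}
\end{equation}
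In particular, the diagonal part of $\Phi_I(l)$ has operator norm at most $CJ|I|e^{-\gamma|I|}$.}

The proof of (B) uses only that $H$ is real, with bounded on-site and nearest-neighbor terms. The proof of (A) also uses the conservation of the magnetization.

\section{Loss of memory in the QR decomposition}
\label{sec_qr}

\subsection{Notations}

The positive constants $C,\gamma$ may change from line to line, and $\epsilon(r)$ stands for any non-increasing function that decays faster than every exponential. They depend only on $Jl_0$. Every estimate therefore applies to subchains, and to chains where one bond is multiplied by $\lambda\in[0,1]$. Distances such as $r/2$ are rounded to integers, and sites outside the chain are ignored. Distances between operators refer to the operator norm unless stated otherwise.

Let $\HH_{\le k}$ and $\HH_{>k}$ be the Hilbert spaces of the sites $\le k$ and $>k$, and let $\A_{\le k}$ and $\A_{>k}$ be the operators supported there. The normalized partial traces $\E_{\le k}$ and $\E_{>k}$ map onto these algebras. They are contractions for $\|\cdot\|$ and orthogonal projections for $\|\cdot\|_2$. Moreover
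\begin{equation}
\E_{\le k}X=\int dB\;BXB^\dagger
\label{twirl}
\end{equation}
is the Haar average over the unitaries $B\in\A_{>k}$.

A {\it prefix} of length $k$ is a configuration $\alpha$ of the first $k$ spins. We set $p_\alpha=\ket\alpha\bra\alpha\otimes 1$ and
\begin{equation}
{\cal D}_kX=\sum_{|\alpha|=k}p_\alpha Xp_\alpha,
\qquad
\pi_j(X)=\sum_{|\alpha|=j-1}p_{\alpha\dn}Xp_{\alpha\up}.
\end{equation}
Sorting the matrix elements by the first site where the two configurations differ gives
\begin{equation}
X_{low}=\sum_j\pi_j(X),
\qquad
X-{\cal D}_kX=\sum_{j\le k}\left[\pi_j(X)+\pi_j(X^\dagger)^\dagger\right].
\label{lowsum}
\end{equation}
Since $\pi_j(X)$ is a direct sum of blocks,
\begin{equation}
\|\pi_j(X)\|=\max_\alpha\|p_{\alpha\dn}Xp_{\alpha\up}\|\le\|X\| .
\label{pinorm}
\end{equation}

\subsection{Effect of a single bond}

We call an operator {\it localized at the bond $k$} if its norm is at most $C$ and if, for every $r$, it is within $\epsilon(r)$ of an operator supported on $(k-r,k+r]$. We need Araki's one-dimensional estimate \cite{araki}: with $H'=H-V_k$, the three operators
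\begin{equation}
Z=\int_0^l ds\;e^{sH}V_ke^{-sH},\qquad W=e^{lH}e^{-lH'},\qquad W^{-1}
\label{araki}
\end{equation}
are localized at the bond $k$.

For completeness, here is the derivation. Expand $e^{sH}V_ke^{-sH}$ in nested commutators with the terms of $H$. Group these by the number $m$ of steps that enlarge the interval covered so far. There are at most $2$ choices for such a step, and at most $2m+3$ choices for any other step. The $m$-th group is supported on $[k-m,k+1+m]$, and its norm is at most
\begin{equation}
J\sum_{n\ge m}\frac{(2Js)^n}{n!}\binom nm 2^m(2m+3)^{n-m}
=J\,\frac{(4Js)^m}{m!}\,e^{2Js(2m+3)} .
\end{equation}
This proves the claim for $Z$. The same expansion applies to $V(l)=e^{lH'}V_ke^{-lH'}$, and one has $dW/dl=WV(l)$ and $dW^{-1}/dl=-V(l)W^{-1}$. Truncating $V(l)$ to the groups $m<r$ and using Gr\"onwall's inequality proves the claim for $W^{\pm1}$. We fix $\kappa\ge1$, depending only on $Jl_0$, such that $\|W^{\pm1}\|\le\kappa$.

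If $V_k$ is replaced by $\lambda V_k$ in $H$, then $\partial_\lambda e^{lH}=Ze^{lH}$, where $Z$ is given by Eq.~\ref{araki} with the modified $H$. So Eq.~\ref{deriY} describes the effect of switching on one bond.

\subsection{Projectors associated to a prefix}

For a prefix $\alpha$ of length $k$, let
\begin{equation}
P_\alpha=Qp_\alpha Q^\dagger,\qquad
P_{\le\alpha}=\sum_{\beta\le\alpha}P_\beta,\qquad
P_{<\alpha}=P_{\le\alpha}-P_\alpha ,
\end{equation}
where $\beta$ runs over the prefixes of the same length. The triangular matrix $R$ preserves the span of any initial segment of the basis, so $Q$ and $e^{lH}$ map this span to the same subspace. Now $e^{lH}=We^{lH'}$, and $e^{lH'}$ factorizes across the bond $k$. Hence
\begin{equation}
{\rm Ran}\,P_{\le\alpha}=W(S\otimes\HH_{>k}),\qquad
{\rm Ran}\,P_{<\alpha}=W(S^-\otimes\HH_{>k}),
\label{ranges}
\end{equation}
for subspaces $S^-\subset S\subset\HH_{\le k}$ whose dimensions differ by one.

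Let $B\in\A_{>k+r}$. Both ranges are invariant under $WBW^{-1}$, and $\|WBW^{-1}-B\|\le\kappa\|[W,B]\|\le\epsilon(r)\|B\|$. Therefore $\|(1-P)BP\|\le\epsilon(r)\|B\|$ for $P=P_{\le\alpha}$ and for $P=P_{<\alpha}$. The same holds for $B^\dagger$, and thus
\begin{equation}
\|[P_{\le\alpha},B]\|+\|[P_\alpha,B]\|\le\epsilon(r)\|B\|
\qquad\text{for } B\in\A_{>k+r}.
\label{commP}
\end{equation}
For a prefix $\beta$ of length $j-1$, the operator $P_{\beta\dn}BP_{\beta\up}$ is a block of $(1-P_{\le\beta\up})BP_{\le\beta\up}$. Eqs.~\ref{pinorm} and \ref{lowsum} then give, for $B\in\A_{>k+r}$ and $j\le k$,
\begin{eqnarray}
\|\pi_j(Q^\dagger BQ)\|&\le&\epsilon(k+r-j)\|B\|,
\label{pileft}\\
\|Q^\dagger BQ-{\cal D}_k(Q^\dagger BQ)\|&\le&\epsilon(r)\|B\|.
\label{blockdiag}
\end{eqnarray}

\subsection{Overlap between two states with the same prefix}

The central observation is that two states in ${\rm Ran}\,P_\alpha$ can always be connected by an operator that acts only near and beyond the end of the prefix.

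Let $x$ be a unit vector of $S$ orthogonal to $S^-$, and let $\Psi\in{\rm Ran}\,P_\alpha$ be a unit vector. It belongs to the first range of Eq.~\ref{ranges} and is orthogonal to the second. So
\begin{equation}
W^{-1}\Psi\in S\otimes\HH_{>k},\qquad W^\dagger\Psi\in(S^-)^\perp\otimes\HH_{>k}.
\end{equation}
Let $u(\Psi),v(\Psi)\in\HH_{>k}$ be the components of these two vectors along $x$. Their other components lie in $S^-\otimes\HH_{>k}$ and $S^\perp\otimes\HH_{>k}$ respectively, which are orthogonal. For two unit vectors $\Psi,\Psi'\in{\rm Ran}\,P_\alpha$ and any $B\in\A_{>k}$, it follows that
\begin{equation}
\bra{\Psi'}WBW^{-1}\ket\Psi=\bra{v(\Psi')}B\ket{u(\Psi)} .
\label{uv}
\end{equation}
The case $B=1$, $\Psi'=\Psi$ gives $\langle v(\Psi)\vert u(\Psi)\rangle=1$. Both vectors have norm at most $\kappa$, so both have norm at least $1/\kappa$.

Now choose $B$ of rank one on $\HH_{>k}$ and of norm one, mapping the direction of $u(\Psi)$ to that of $v(\Psi')$. The right side of Eq.~\ref{uv} is then at least $\kappa^{-2}$. Since $W^{\pm1}$ are localized, there is a length $r_0$, depending only on $Jl_0$, such that $\E_{>k-r_0}$ changes $WBW^{-1}$ by at most $\kappa^{-2}/2$. Set $K=\kappa^{-2}\,\E_{>k-r_0}(WBW^{-1})$.

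In summary, for all unit vectors $\Psi,\Psi'\in{\rm Ran}\,P_\alpha$ there is an operator $K$ with
\begin{equation}
K\in\A_{>k-r_0},\qquad\|K\|\le1,\qquad
|\bra{\Psi'}K\ket\Psi|\ge\delta\equiv\frac{1}{2\kappa^4}.
\label{overlap}
\end{equation}

\subsection{Exponential loss of memory}

We now turn this overlap into a contraction. The strategy is in the spirit of Birkhoff's contraction theorem \cite{birkhoff}, which was applied to measured matrix product density operators in Ref.~\cite{chen}. Here Eq.~\ref{overlap} takes the place of the strict positivity of a linear transfer operator.

Let $O\in\A_{\le a}$ be Hermitian with $\|O\|\le1$, and let $\alpha$ have length $k\ge a$. Fix $L>r_0$ and set $k_n=a+nL$. Let $P_0=1$. For $n\ge1$ and $k_n\le k$, let $P_n$ be the projector $P_\beta$ of the prefix $\beta$ formed by the first $k_n$ spins of $\alpha$. These projectors decrease with $n$. Let $[c_n-w_n/2,\,c_n+w_n/2]$ be the smallest interval containing the spectrum of $O$ compressed to ${\rm Ran}\,P_n$, and define
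\begin{equation}
O_n=P_n(O-c_n)P_n,\qquad\|O_n\|=w_n/2 .
\end{equation}

Take unit eigenvectors $\Psi$ and $\Psi'$ for the largest and the smallest eigenvalue of $O$ compressed to ${\rm Ran}\,P_{n+1}$. Let $K\in\A_{>k_{n+1}-r_0}$ be given by Eq.~\ref{overlap}. The operators $A=w_n/2-O_n$ and $A'=w_n/2+O_n$ lie between $0$ and $w_n$, and satisfy
\begin{equation}
\bra\Psi A\ket\Psi+\bra{\Psi'}A'\ket{\Psi'}=w_n-w_{n+1},
\qquad
w_nK=KA+A'K+[K,O_n].
\end{equation}
We take the matrix element of the last identity between $\Psi'$ and $\Psi$. Using $A^2\le w_nA$ and $A'^2\le w_nA'$, we obtain
\begin{equation}
\delta w_n\le\|A\Psi\|+\|A'\Psi'\|+\|[K,O_n]\|
\le\sqrt{2w_n(w_n-w_{n+1})}+\|[K,O_n]\| .
\end{equation}
The square root is at most $\delta w_n/2+(w_n-w_{n+1})/\delta$, and $\delta\le1$. So
\begin{equation}
w_{n+1}\le(1-\delta^2/2)\,w_n+\|[K,O_n]\| .
\end{equation}

To bound the commutator, note that the spectral intervals are nested. Thus $O_p=P_pO_{p-1}P_p+(c_{p-1}-c_p)P_p$ with $|c_{p-1}-c_p|\le w_{p-1}/2$, which gives
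\begin{equation}
\|[K,O_p]\|\le\|[K,O_{p-1}]\|+\tfrac32\,w_{p-1}\|[K,P_p]\| .
\end{equation}
Since $[K,O_0]=0$, summing over $1\le p\le n$ and using Eq.~\ref{commP} yields
\begin{equation}
w_{n+1}\le(1-\delta^2/2)\,w_n+\sum_{m=1}^n\epsilon(mL-r_0)\,w_{n-m}.
\end{equation}
Set $q=1-\delta^2/4$ and choose $L$ so large that $\sum_{m\ge1}\epsilon(mL-r_0)q^{-m}\le\delta^2/4$. Then $w_n\le2q^n$ by induction.

Finally, $P_\alpha\le P_n$ for $n=\lfloor(k-a)/L\rfloor$, and a general $O$ is a combination of two Hermitian operators. We conclude that for every $O\in\A_{\le a}$ and every prefix $\alpha$ of length $k\ge a$, there is a number $c$ such that
\begin{equation}
\|P_\alpha(O-c)P_\alpha\|\le Ce^{-\gamma(k-a)}\|O\| .
\label{memory}
\end{equation}
The number $c$ does not contribute to the block $P_{\alpha\dn}OP_{\alpha\up}$. Taking $k=j-1$ gives
\begin{equation}
\|\pi_j(Q^\dagger OQ)\|\le Ce^{-\gamma(j-a)}\|O\|\qquad\text{for } O\in\A_{\le a},\ j>a .
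\label{piright}
\end{equation}

\section{Spreading of operators towards the left}
\label{sec_left}

\subsection{Removal of the left part of the chain}

Let $B\in\A_{>m+r}$ be Hermitian, and multiply the bond $V_m$ by $\lambda\in[0,1]$. Then $Y=Q^\dagger BQ$ interpolates between $Q_{>m}^\dagger BQ_{>m}$ and its value for the full chain. By Eqs.~\ref{deriY} and \ref{lowsum},
\begin{equation}
\partial_\lambda Y=\sum_j[Y,\theta_j-\theta_j^\dagger],\qquad\theta_j=\pi_j(Q^\dagger ZQ),
\end{equation}
where $Z$ is localized at the bond $m$. As $Y$ is Hermitian, it suffices to bound $\sum_j\|[Y,\theta_j]\|$.

Truncate $Z$ at distance $|j-m|/2$ from the bond, and apply Eq.~\ref{pileft} for $j\le m$ or Eq.~\ref{piright} for $j>m$. This gives $\|\theta_j\|\le Ce^{-\gamma|j-m|}$. So the terms with $|j-m|>r/2$ contribute at most $Ce^{-\gamma r}\|B\|$.

For the other terms, let $Y_d={\cal D}_{m+r/2}Y$. By Eq.~\ref{blockdiag}, $\|Y-Y_d\|\le\epsilon(r)\|B\|$. The operator $Y_d$ commutes with all the projectors that define $\pi_j$, so $[Y_d,\theta_j]=\pi_j([Y_d,Q^\dagger ZQ])$. Hence
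\begin{equation}
\|[Y,\theta_j]\|\le\|[B,Z]\|+4\|Z\|\,\|Y-Y_d\|\le\epsilon(r)\|B\| .
\end{equation}
There are at most $r+1$ such terms. We integrate over $\lambda$ and extend the result to non-Hermitian $B$ by linearity:
\begin{equation}
\|Q^\dagger BQ-Q_{>m}^\dagger BQ_{>m}\|\le Ce^{-\gamma r}\|B\|\qquad\text{for } B\in\A_{>m+r}.
\label{left}
\end{equation}

The left side equals $\|[U,B]\|$ with $U=QQ_{>m}^\dagger$. By Eq.~\ref{twirl}, the operator $U_0=\E_{\le m+r}U$ therefore satisfies
\begin{equation}
\|Q-U_0Q_{>m}\|=\|U-U_0\|\le Ce^{-\gamma r},\qquad U_0\in\A_{\le m+r},\qquad\|U_0\|\le1 .
\label{factor}
\end{equation}
For $X\in\A_{\le m}$ one has $QXQ^\dagger=UXU^\dagger$, which we compare with $U_0XU_0^\dagger\in\A_{\le m+r}$. This gives
\begin{equation}
\|(1-\E_{\le m+r})\,QXQ^\dagger\|_*\le Ce^{-\gamma r}\|X\|_*\qquad\text{for } X\in\A_{\le m},
\label{dual}
\end{equation}
where $\|\cdot\|_*$ is either of our two norms.

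\subsection{Decoupling by a run of unflipped spins}

Let $O\in\A_{\le m}$, let $x,y\in\HH_{\le m}$ have norm at most one, and let $\rho$ be a configuration of the $g$ sites $(m,m+g]$. For any prefix $\alpha$ of length $m$, we have the identity between operators on $\HH_{>m+g}$
\begin{equation}
\bra{y,\rho}Q^\dagger OQ\ket{x,\rho}=\bra{\alpha\rho}Q^\dagger O'Q\ket{\alpha\rho},
\qquad
O'=\left(Q\ket\alpha\bra yQ^\dagger\right)O\left(Q\ket x\bra\alpha Q^\dagger\right).
\end{equation}
By Eq.~\ref{dual}, $O'$ is within $Ce^{-\gamma g}\|O\|$ of $\A_{\le m+g/2}$. We can thus apply Eq.~\ref{memory} to the prefix $\alpha\rho$. There is a number $c$ such that
\begin{equation}
\left\|\bra{y,\rho}Q^\dagger OQ\ket{x,\rho}-c\right\|\le Ce^{-\gamma g}\|O\| .
\label{run}
\end{equation}

\section{Spreading of operators towards the right}
\label{sec_right}

The lexicographic order is not symmetric under reflection, so the other direction needs its own argument. Eq.~\ref{run} still allows $Q^\dagger OQ$ to consist of long strings without any long run of unflipped spins. We exclude this with the conservation of the magnetization.

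\subsection{Stability of a polarized region}

Let $\ket\Uparrow$ denote a state with all spins up. Let $\Omega_k$ project on the states whose spins beyond the site $k$ are all up. We show that for each $\varepsilon>0$ there is a length $L$, depending only on $\varepsilon$ and $Jl_0$, such that for all $k$
\begin{equation}
\|(1-\Omega_{k+L})\,Q^\dagger\Omega_k\|\le\varepsilon .
\label{polarized}
\end{equation}

Consider first a fixed value $k=s\ge1$. A unit vector $\phi\in{\rm Ran}\,\Omega_s$ can be written $O\ket\Uparrow$ with $O\in\A_{\le s}$ and $\|O\|=1$. Since $Q\ket\Uparrow=\ket\Uparrow$, the components of $Q^\dagger\phi$ are $\bra\sigma Q^\dagger OQ\ket\Uparrow$. They vanish unless $\sigma$ has at most $s$ down spins.

Suppose that the last down spin of such a $\sigma$ is at $n>s$. The $n-s-1$ sites between $s$ and $n$ carry at most $s-1$ down spins, so they contain a run of at least $n/s-2$ up spins. The configurations $\sigma$ and $\Uparrow$ agree on this run and differ after it. Eq.~\ref{run} then bounds the component by $Ce^{-\gamma n/s}$. There are at most $n^s$ such configurations, so
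\begin{equation}
\|(1-\Omega_{s+L})\,Q^\dagger\Omega_s\|^2\le C\sum_{n>s+L}n^se^{-2\gamma n/s},
\label{fews}
\end{equation}
which tends to zero as $L\to\infty$.

Now choose $s$ such that the error in Eq.~\ref{factor} with $r=s$ is at most $\varepsilon/2$. For $k>s$, set $m=k-s$ and replace $Q^\dagger$ by $Q_{>m}^\dagger U_0^\dagger$. The operator $U_0^\dagger\in\A_{\le k}$ commutes with $\Omega_k$. Eq.~\ref{fews} for the subchain $(m,N]$ then proves Eq.~\ref{polarized}. For $k\le s$, use $\Omega_k\le\Omega_s$ and increase $L$ by $s$.

\subsection{Lower bound on the local part in the operator norm}

Let $X\in\A_{\le k}$ and $Y=Q^\dagger XQ$. There are unit vectors $\phi,\phi'\in{\rm Ran}\,\Omega_k$ with $\bra{\phi'}X\ket\phi=\|X\|$. Take $L$ from Eq.~\ref{polarized} with $\varepsilon=1/16$, and set $m=k+L$. Write $\Omega_mQ^\dagger\phi=\ket{x,\Uparrow}$ and $\Omega_mQ^\dagger\phi'=\ket{y,\Uparrow}$ with $x,y\in\HH_{\le m}$. Then
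\begin{equation}
|\bra{y,\Uparrow}Y\ket{x,\Uparrow}|\ge\tfrac78\|X\| .
\end{equation}
Apply Eq.~\ref{run} with $\rho$ all up, and with $g$ so large that the error is at most $\|X\|/16$. The normalized trace of $\bra{y,\rho}Y\ket{x,\rho}$ then differs from its expectation in $\ket\Uparrow$ by at most $\|X\|/8$. This trace is the matrix element of $\E_{\le m+g}Y$ between $\ket{y,\rho}$ and $\ket{x,\rho}$. With $L_1=L+g$, we obtain
\begin{equation}
\|\E_{\le k+L_1}(Q^\dagger XQ)\|\ge\tfrac34\|X\|\qquad\text{for } X\in\A_{\le k}.
\label{lowerop}
\end{equation}
If $k+L_1\ge N$, this inequality is trivial.

\subsection{Lower bound on the local part in the Hilbert--Schmidt norm}

A direct use of Eq.~\ref{compare} in Eq.~\ref{lowerop} would lose a factor $2^{k/2}$. To avoid this, we split $O\in\A_{\le k}$ into the blocks $X_{\alpha\beta}=P_\alpha OP_\beta$, indexed by the prefixes of length $k$. On families of operators with these indices, define the norm
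\begin{equation}
{\cal N}(X)=\Big(2^{-k}\sum_{\alpha,\beta}\|X_{\alpha\beta}\|^2\Big)^{1/2}.
\end{equation}
Each block has rank at most $2^{N-k}$, so $\|X_{\alpha\beta}\|_2^2\le2^{-k}\|X_{\alpha\beta}\|^2$. Summing over the blocks gives ${\cal N}(X)\ge\|O\|_2$.

We first bound the tails of the blocks. For a unitary $B\in\A_{>k+r}$, let $B'=B-\sum_\alpha P_\alpha BP_\alpha$, so that $\|B'\|\le\epsilon(r)$ by Eq.~\ref{blockdiag}. Since $[B,O]=0$ and $[B,P_\alpha]=[B',P_\alpha]$,
\begin{equation}
[B,X_{\alpha\beta}]=B'X_{\alpha\beta}-P_\alpha B'OP_\beta+P_\alpha OB'P_\beta-X_{\alpha\beta}B' .
\end{equation}
For each of the four terms, the sum of $\|\cdot\|_2^2$ over $\alpha,\beta$ is at most $\|B'\|^2\|O\|_2^2$. Averaging over $B$ with Eq.~\ref{twirl} gives
\begin{equation}
\Big(\sum_{\alpha,\beta}\|(1-\E_{\le k+r})X_{\alpha\beta}\|_2^2\Big)^{1/2}\le\epsilon(r)\|O\|_2 .
\end{equation}
The operator $(\E_{\le k+r+1}-\E_{\le k+r})X_{\alpha\beta}$ acts on at most $k+r+1$ sites. We apply Eq.~\ref{compare} to it and sum over $r\ge s$:
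\begin{equation}
{\cal N}\big((1-\E_{\le k+s})X\big)\le\sum_{r\ge s}2^{(r+1)/2}\epsilon(r)\,\|O\|_2\le\tfrac18\|O\|_2 .
\label{tailN}
\end{equation}
The last inequality holds for some $s$ depending only on $Jl_0$, because $\epsilon(r)$ decays faster than every exponential.

Let $L_2=s+L_1$ and $M_{\alpha\beta}=\E_{\le k+L_2}(Q^\dagger X_{\alpha\beta}Q)$. Eq.~\ref{lowerop}, applied to $\E_{\le k+s}X_{\alpha\beta}$, gives
\begin{equation}
\tfrac34\|X_{\alpha\beta}\|\le\|M_{\alpha\beta}\|+\tfrac74\|(1-\E_{\le k+s})X_{\alpha\beta}\| .
\end{equation}
With Eq.~\ref{tailN}, this yields ${\cal N}(M)\ge(\frac34-\frac7{32})\|O\|_2\ge\frac12\|O\|_2$. The $M_{\alpha\beta}=p_\alpha\,\E_{\le k+L_2}(Q^\dagger OQ)\,p_\beta$ are mutually orthogonal blocks, and Eq.~\ref{compare} gives $\|M_{\alpha\beta}\|_2^2\ge2^{-k-L_2}\|M_{\alpha\beta}\|^2$. Hence
\begin{equation}
\|\E_{\le k+L_2}(Q^\dagger OQ)\|_2^2\ge2^{-L_2}{\cal N}(M)^2\ge2^{-L_2-2}\|O\|_2^2 .
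\end{equation}
Since $\E_{\le k+L_2}$ is an orthogonal projection, this means that
\begin{equation}
\|(1-\E_{\le k+L_2})\,Q^\dagger OQ\|_2\le\mu\|O\|_2\qquad\text{for } O\in\A_{\le k},
\qquad\mu\equiv\sqrt{1-2^{-L_2-2}}<1 .
\label{onestep}
\end{equation}

\subsection{Exponential decay by iteration}

Let $O\in\A_{\le a}$, and let $k_n=a+nL$ for some $L>L_2$. Define $Y_{-1}=Q^\dagger OQ$, then $Y_n=(1-\E_{\le k_n})Y_{-1}$ for $n\ge0$, and $d_n=\|Y_n\|_2$. We have
\begin{equation}
QY_nQ^\dagger=O-\sum_{p=0}^nQ(Y_{p-1}-Y_p)Q^\dagger ,
\end{equation}
where $Y_{p-1}-Y_p\in\A_{\le k_p}$ and $\|Y_{p-1}-Y_p\|_2\le d_{p-1}$. Let $O'=\E_{\le k_{n+1}-L_2}(QY_nQ^\dagger)$, so that $\|O'\|_2\le d_n$. Eq.~\ref{dual} bounds $\|QY_nQ^\dagger-O'\|_2$ term by term, and Eq.~\ref{onestep} applies to $O'$. Since $Y_{n+1}=(1-\E_{\le k_{n+1}})Y_n$, we obtain
\begin{equation}
d_{n+1}\le\mu\,d_n+C\sum_{m=1}^{n+1}e^{-\gamma(mL-L_2)}\,d_{n-m}.
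\end{equation}
Set $q=(1+\mu)/2$ and choose $L$ so large that $C\sum_{m\ge1}e^{-\gamma(mL-L_2)}q^{-m}\le q-\mu$. The bound $d_n\le q^n\|O\|_2$ holds for $n=-1$ and $n=0$, and follows for all $n$ by induction. In summary,
\begin{equation}
\|(1-\E_{\le a+r})\,Q^\dagger OQ\|_2\le Ce^{-\gamma r}\|O\|_2\qquad\text{for } O\in\A_{\le a}.
\label{right}
\end{equation}

\section{Locality of the running Hamiltonian}
\label{sec_locality}

\subsection{Contribution of one field or one bond}

Let $Q_I$ be the matrix of Eq.~\ref{solution} for the subchain $I$. For each field or bond term $o$ of Eq.~\ref{xxz}, set $o_I=Q_I^\dagger oQ_I$ if $o$ is contained in $I$, and $o_I=0$ otherwise. For $I=[a,b]$, the cluster term $\Phi_I$ is a sum of fewer than $2|I|$ contributions
\begin{equation}
\Delta o=o_{[a,b]}-o_{[a+1,b]}-o_{[a,b-1]}+o_{[a+1,b-1]} .
\label{deltao}
\end{equation}
When $o$ is far from the left end, we pair the first term with the second and the third with the fourth. Eq.~\ref{left} with $m=a$ gives
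\begin{equation}
\|\Delta o\|\le CJe^{-\gamma d}\qquad\text{for } o\in\A_{>a+d}.
\label{farleft}
\end{equation}

When $o$ is far from the right end, we use the other pairing and bound $o_{[a',b]}-o_{[a',b-1]}$ for $a'=a$ and $a'=a+1$. This difference vanishes if $o$ is not contained in $[a',b]$. Otherwise, multiply the last bond of the subchain $[a',b]$ by $\lambda$, and let $Y=Q^\dagger oQ$ for this subchain. By Eq.~\ref{deriY},
\begin{equation}
o_{[a',b]}-o_{[a',b-1]}=\int_0^1d\lambda\;[Y,\Theta(Z_0)+\Theta(Z_1)],
\label{rightcut}
\end{equation}
where we have split $Q^\dagger ZQ=Z_0+Z_1$, with $Z_0=\E_{>k}(Q^\dagger ZQ)$ for a site $k\le b-d$. The operator $Z$ is within $\epsilon(d)$ of $\A_{>k+d/2}$, so Eq.~\ref{left} with $m=k$ gives
\begin{equation}
\|Z_0\|\le C,\qquad\|Z_1\|\le Ce^{-\gamma d}.
\end{equation}
Only the $\pi_j$ with $j>k$ contribute to $\Theta(Z_0)$. Thus $\Theta(Z_0)\in\A_{>k}$ and $\|\Theta(Z_0)\|\le C(b-k)$. Moreover, $\Theta(X)$ is anti-Hermitian and consists of selected matrix elements of $X$ and $-X^\dagger$. For every $X$ and every configuration $\sigma$, this gives
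\begin{equation}
\|\Theta(X)\|_2\le2\|X\|,\qquad\|\Theta(X)\ket\sigma\|\le2\|X\| .
\label{thetabounds}
\end{equation}

\subsection{Derivation of the two bounds}

For (A), take $d=\lfloor(|I|-2)/3\rfloor$. We may assume $d\ge1$, since shorter intervals are covered by $\|\Phi_I\|\le8J|I|$. The terms $o\in\A_{>a+d}$ obey Eq.~\ref{farleft}. Every other term belongs to $\A_{\le a+d+1}\subset\A_{\le b-2d}$, and we use Eq.~\ref{rightcut} with $k=b-d$. The operator $\E_{\le k}Y$ commutes with $\Theta(Z_0)$. By Eq.~\ref{right}, the integrand therefore has Hilbert--Schmidt norm at most
\begin{equation}
2\|(1-\E_{\le k})Y\|_2\,\|\Theta(Z_0)\|+2\|Y\|\,\|\Theta(Z_1)\|_2\le CJ\,d\,e^{-\gamma d}.
\end{equation}
Summing over $o$ and decreasing $\gamma$ to absorb the polynomial factors proves Eq.~\ref{boundA}.

For (B), take $d=\lfloor g/4\rfloor$, and again assume $d\ge1$. Let $\sigma$ and $\sigma'$ agree on $(n,n+4d]\subset I$. The terms $o\in\A_{>n+d}\subset\A_{>a+d-1}$ are controlled by Eq.~\ref{farleft}. Every other term belongs to $\A_{\le n+2d}$, and we use Eq.~\ref{rightcut} with $k=n+3d$. Let $Y'$ be the block of $Y$ between the restrictions of $\sigma'$ and $\sigma$ to the sites $\le k$. It is an operator on $\HH_{>k}$. Eq.~\ref{run} for the run $(n+2d,k]$ gives $\|Y'-c\|\le CJe^{-\gamma d}$ for some number $c$. Since $\Theta(Z_0)\in\A_{>k}$, Eq.~\ref{thetabounds} yields
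\begin{eqnarray}
\left|\bra{\sigma'}[Y,\Theta(Z_0)]\ket\sigma\right|
&=&\left|\bra{\sigma'_{>k}}[Y'-c,\Theta(Z_0)]\ket{\sigma_{>k}}\right|
\le4\|Y'-c\|\,\|Z_0\|,
\nonumber\\
\left|\bra{\sigma'}[Y,\Theta(Z_1)]\ket\sigma\right|&\le&4\|Y\|\,\|Z_1\| .
\end{eqnarray}
Both are at most $CJe^{-\gamma d}$. Summing over $o$ proves Eq.~\ref{boundB}.

\subsection{Truncation error and many-body spectrum}

Let $H^{(r)}(l)=\sum_{|I|\le r}\Phi_I(l)$ be the Hamiltonian produced by the closed system of Eq.~\ref{hierarchy} at range $r$. The $\Phi_I$ are traceless, so two of them are orthogonal when their intervals are disjoint. There are at most $N(n+n')$ overlapping pairs of intervals with lengths $n$ and $n'$. Summing Eq.~\ref{boundA} over $n,n'>r$ gives
\begin{equation}
\|H(l)-H^{(r)}(l)\|_2\le CJ\sqrt N\,e^{-\gamma r}.
\end{equation}
The Hoffman--Wielandt inequality \cite{hoffman} states that the ordered eigenvalues of two Hermitian matrices satisfy $\sum_n(a_n-b_n)^2\le{\rm Tr}(A-B)^2$. The eigenvalues $E_n$ of the original chain and $E_n^{(r)}$ of $H^{(r)}(l)$ thus obey
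\begin{equation}
\Big(2^{-N}\sum_{n=1}^{2^N}\big(E_n-E_n^{(r)}\big)^2\Big)^{1/2}\le CJ\sqrt N\,e^{-\gamma r}.
\label{spectrum}
\end{equation}
The factor $J\sqrt N$ is the natural width of the density of states. At fixed $l$, an accuracy $\varepsilon$ relative to this width is reached with $r=O(\ln(1/\varepsilon))$. The number of running couplings is then linear in $N$ and polynomial in $1/\varepsilon$, whereas the Ansatz of Eq.~\ref{ansatz} contains of order $N2^N$ of them.

\subsection{Thermodynamic limit of the couplings}

Each $\Phi_I(l)$ depends only on the initial couplings inside $I$, and not on $N$. The coefficient of a given non-trivial Pauli string in $H(l)$ is a sum over the intervals that contain its support. Each term is bounded by $\|\Phi_I\|_2$, and at most $n$ intervals of length $n$ contribute.

By Eq.~\ref{boundA}, every coupling therefore converges when both ends of the chain are sent to infinity. The finite-size correction is exponentially small in the distance to the ends, and the limit is exponentially small in the diameter of the string. A translation-invariant chain has a translation-invariant limit at every $l$. So the failure that Hastings conjectured for the double-bracket flow does not occur for the Toda flow of these chains. His conjecture itself is not decided here.

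Eq.~\ref{boundB} adds information that is uniform over the configurations. If $\sigma$ and $\sigma'$ differ on $p$ sites, they agree on a run of length at least $(|I|-p)/(p+1)$. The case $p=0$ shows that the diagonal Hamiltonian has exponentially decaying interactions in operator norm. The case $p=2$ shows that the exact counterparts of the generalized couplings ${\cal J}_i$ of Eq.~\ref{ansatz} depend exponentially weakly on distant spins.

\subsection{Transformation of the spin operators}

Let $O$ and $B$ be supported on two intervals at distance $r$. Use Eq.~\ref{left} if $O$ is to the right of $B$, and Eq.~\ref{right} if it is to the left. In both cases the running observable $O(l)=Q^\dagger OQ$ satisfies the bound of Lieb--Robinson type
\begin{equation}
\|[O(l),B]\|_2\le Ce^{-\gamma r}\|O\|\,\|B\| .
\end{equation}
The left side also equals $\|[O,QBQ^\dagger]\|_2$. The running pseudo-spins $Q\sigma_i^zQ^\dagger$ are therefore exponentially localized in the same norm.

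\subsection{Discussion of large flow times}

The constants produced by the proof deteriorate very quickly with $Jl_0$, and should not be read as realistic estimates of the decay length. Moreover, the limits $N\to\infty$ and $l\to\infty$ do not commute in general. For the uniform XX chain, the couplings of the infinite chain are independent of the site and solve Eq.~\ref{todaxx}, so they are constant in $l$. Yet every finite XX chain is eventually diagonalized. No rate of diagonalization uniform in $N$ can thus hold under our assumptions.

\section{Conclusion}
\label{sec_conclusion}

For the random XXZ chain with arbitrary bounded couplings, we have shown that the exact Toda flow has the following properties at every finite flow time:

(i) it is given by the hierarchy of Eq.~\ref{hierarchy}, which is exactly closed at each range and includes the terms of Eq.~\ref{dropped} that were neglected in Ref.~\cite{monthus};

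(ii) its cluster terms decay exponentially with the range, uniformly in the size and in the disorder realization (Eqs.~\ref{boundA} and \ref{boundB});

(iii) it has a thermodynamic limit, and its truncations preserve the spectrum up to the error of Eq.~\ref{spectrum}.

Three questions are left open. The first is the true growth of the decay length with $l$. The second is whether Eq.~\ref{boundA} holds in operator norm, or without a conserved magnetization. The third is whether an ordering of the basis adapted to the random fields can keep the decay length bounded as $l\to\infty$ at strong disorder, as a construction of local integrals of motion would require.

\begin{thebibliography}{99}

\bibitem{wegner}
F. Wegner, Ann. Physik (Leipzig) 3, 77 (1994).

\bibitem{wilson}
S.D. G{\l}azek and K.G. Wilson, Phys. Rev. D 48, 5863 (1993).

\bibitem{brockett}
R.W. Brockett, Linear Algebra Appl. 146, 79 (1991).

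\bibitem{symes}
W.W. Symes, Physica D 4, 275 (1982).

\bibitem{deift}
P. Deift, T. Nanda and C. Tomei, SIAM J. Numer. Anal. 20, 1 (1983).

\bibitem{mielke}
A. Mielke, Eur. Phys. J. B 5, 605 (1998).

\bibitem{monthus}
C. Monthus, ``Flow towards diagonalization for Many-Body-Localization models: adaptation of the Toda matrix differential flow to random quantum spin chains'', arXiv:1602.03064.

\bibitem{pekker}
D. Pekker, B.K. Clark, V. Oganesyan and G. Refael, Phys. Rev. Lett. 119, 075701 (2017).

\bibitem{thomson}
S.J. Thomson and M. Schir\'o, Phys. Rev. B 97, 060201(R) (2018);\\
S.J. Thomson and J. Eisert, Nature Physics 20, 1401 (2024).

\bibitem{liu}
Q. Liu, J.-N. Herre, D.M. Kennes and C. Karrasch, arXiv:2603.12851.

\bibitem{drescher}
N.A. Drescher, T. Fischer and G.S. Uhrig, ``Truncation errors in self-similar continuous unitary transformations'', arXiv:1009.3744.

\bibitem{teschl}
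U. Islambekov, R. Sims and G. Teschl, ``Lieb-Robinson bounds for the Toda lattice'', arXiv:1204.5278.

\bibitem{krishtal}
I. Krishtal, T. Strohmer and T. Wertz, Found. Comput. Math. 15, 931 (2015).

\bibitem{hastings}
M.B. Hastings, ``On Lieb-Robinson bounds for the double bracket flow'', arXiv:2201.07141.

\bibitem{imbrie}
J.Z. Imbrie, J. Stat. Phys. 163, 998 (2016).

\bibitem{lla}
``A proof of many-body localization from the limited level attraction assumption'', arXiv:2612.37679.

\bibitem{gcut}
H.Y. Yang and K.P. Schmidt, Europhys. Lett. 94, 17004 (2011), arXiv:1009.0210.

\bibitem{araki}
H. Araki, Commun. Math. Phys. 14, 120 (1969).

\bibitem{birkhoff}
G. Birkhoff, Trans. Amer. Math. Soc. 85, 219 (1957).

\bibitem{chen}
C.-F. Chen, K. Kato and F.G.S.L. Brand\~ao, arXiv:2010.14682.

\bibitem{hoffman}
A.J. Hoffman and H.W. Wielandt, Duke Math. J. 20, 37 (1953).

\end{thebibliography}
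\end{document}
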